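# A short proof of the Makover–Parlier–Sutton theorem on stable norms of the 2-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makover, Parlier and Sutton proved that every strictly convex norm on $\mathbb R^2$ is a limit of stable norms of smooth Riemannian 2-tori that agree with it on more and more integral classes. We give a short proof using only cutoff functions and the triangle inequality. We split a small Euclidean summand off the norm and define the metric from the derivative of one explicit map. The resulting metrics are conformal to any given flat metric, and their stable norms dominate the given norm everywhere.

## 1. Introduction

Let $T^2=\mathbb R^2/\mathbb Z^2$, so that $H_1(T^2;\mathbb Z)=\mathbb Z^2\subset\mathbb R^2=H_1(T^2;\mathbb R)$. We identify metrics on $T^2$ with periodic metrics on $\mathbb R^2$, where *periodic* always means $\mathbb Z^2$-periodic.

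For a Riemannian metric $g$ and $h\in\mathbb Z^2$, let $\ell_g(h)$ be the infimum of the lengths of loops in the class $h$. Equivalently, it is the infimum of $L_g(\sigma)$ over piecewise smooth paths $\sigma:[0,1]\to\mathbb R^2$ with $\sigma(1)-\sigma(0)=h$. The *stable norm* of $g$ is the norm on $\mathbb R^2$ determined by
$$\|h\|_g=\lim_{m\to\infty}\frac{\ell_g(mh)}{m},\qquad h\in\mathbb Z^2 .$$
A norm is *strictly convex* if $\|v+w\|<\|v\|+\|w\|$ for all linearly independent $v,w$. The stable norm of every smooth metric on $T^2$ is strictly convex (see Bangert [B]). The main theorem of [MPS] is a partial converse.

**Theorem A** (Makover–Parlier–Sutton [MPS, Theorem 1.3]). *Let $\|\cdot\|$ be a strictly convex norm on $\mathbb R^2$, and let $h_1,h_2,\dots$ enumerate $\mathbb Z^2$ with $\|h_j\|\le\|h_{j+1}\|$ for all $j$. There are smooth Riemannian metrics on $T^2$ whose stable norms $\|\cdot\|_k$, $k\ge1$, satisfy:*

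*(i) $\|h_j\|_k=\|h_j\|$ for $j\le k$, and $\|h_j\|_k\ge\|h_k\|$ for $j>k$;*

*(ii) $\|\cdot\|_k\to\|\cdot\|$ uniformly on compact sets.*

### Previous proofs

The constructions in this subject go back to Hedlund [H], who made a few closed curves cheap and their complement expensive. In dimension at least three the curves can be chosen disjoint. Every symmetric polytope with nonempty interior and rational vertex directions is then a stable unit ball (Babenko–Balacheff [BB]; see also Jotz [J]). On $T^2$ the curves must cross, and the difficulty is to exclude shortcuts at the crossings. I know of two proofs that do so.

* The original proof [MPS] decomposes a neighbourhood of a network of straight closed geodesics into hubs and corridors. It proves a strict length inequality for a finite family of cycles in the network, and shrinks the hubs until the possible savings are smaller than the resulting gap. It then surrounds the network by a barrier and treats loops case by case.

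* The simplest earlier proof I know is due to Jing, Tran and Yu. Their main theorem realizes rational polygons as stable unit balls of $C^{1,\alpha}$ metrics. In [JTY, Remark 3] they outline how to adapt its proof to prescribe finitely many values of the stable norm of a smooth metric conformal to the standard one. They take a network without triple points and adjust the lengths of its edges. For each prescribed direction they specify a function near the crossings and extend it by solving an eikonal equation with the method of characteristics. They conclude with the matching and extension step of their main proof and the inf–max formula for the effective Hamiltonian.

### What is new

The main contribution is the proof, which also gives a slightly stronger statement. Fix any inner product $\langle\cdot,\cdot\rangle$ on $\mathbb R^2$, with norm $|\cdot|$.

**Theorem B.** *Let $\|\cdot\|$ be a strictly convex norm on $\mathbb R^2$ and let $S\subset\mathbb Z^2$ be finite. There is a smooth function $a:T^2\to(0,\infty)$ such that the metric $g=a^2|dx|^2$ satisfies*
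$$\ell_g(h)\ge\|h\|\quad\text{for all }h\in\mathbb Z^2,\qquad \ell_g(h)=\|h\|\quad\text{for all }h\in S .$$

The lower bound $\|h\|$ in every class is not stated in [MPS] or [JTY].

Here is the idea. In the prescribed directions we write $\|\cdot\|=\varepsilon|\cdot|+M$, where $M$ is a norm. We choose a map $\varphi$ that collapses a neighbourhood of the network onto the network. The conformal factor is essentially
$$a=\varepsilon+\big(\text{operator norm of }d\varphi\text{ from }|\cdot|\text{ to }M\big).$$
The length of any path $\sigma$ is then at least $\varepsilon$ times its Euclidean length plus the $M$-length of $\varphi\circ\sigma$. The straight lines of the network attain this bound and minimize both terms at once.

This one inequality replaces the cycle estimates and case analysis of [MPS], and the family of eikonal solutions of [JTY]. No general position is needed, and no estimate is made at the crossings. The straight network and the lengths of its edges are those of [MPS], and bounding lengths by mapping to a normed space is a standard device. The new step is to combine the collapsing map with the splitting of the norm.

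## 2. Splitting the norm

Choose pairwise nonparallel nonzero vectors $v_1,\dots,v_n\in\mathbb Z^2$, with $n\ge2$, such that the lines $\mathbb Rv_i$ cover $S$. Strict convexity is used only in the following lemma.

**Lemma.** *There are $\varepsilon>0$ and a norm $M$ on $\mathbb R^2$ such that*
$$\varepsilon|x|+M(x)\ge\|x\|\quad\text{for all }x\in\mathbb R^2,\ \text{ with equality on each line }\mathbb Rv_i. \tag{1}$$

*Proof.* By strict convexity, each of the $2n$ points $\pm v_i/\|v_i\|$ is a vertex of their convex hull. This is an open condition. So for small $\varepsilon>0$ the points $\pm v_i/(\|v_i\|-\varepsilon|v_i|)$ are also the vertices of a symmetric convex polygon. Let $M$ be the norm with this polygon as its unit ball. Then $M(v_i)=\|v_i\|-\varepsilon|v_i|$, which gives the equality in (1).

By strict convexity we may also take $\varepsilon$ so small that
$$2\varepsilon|w|\le\|v\|+\|w\|-\|v+w\|$$
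for all nonparallel $v,w\in\{\pm v_1,\dots,\pm v_n\}$. Any $x$ can be written as $sv+tw$ with $s\ge t\ge0$, where $v,w$ are neighbours in the cyclic order of the vectors $\pm v_i$. The norm $M$ is linear on the cone spanned by $v$ and $w$, and $|x|\ge s|v|-t|w|$. Hence
$$\varepsilon|x|+M(x)\ \ge\ s\|v\|+t\|w\|-2\varepsilon t|w|\ \ge\ (s-t)\|v\|+t\|v+w\|\ \ge\ \|x\|.\qquad\square$$

## 3. Proof of Theorem B

**The map.** The set $G=\bigcup_i(\mathbb Z^2+\mathbb Rv_i)$ is a periodic, locally finite union of lines. Its crossing points, which include all lattice points, cut it into segments that we call *edges*. Write each edge as $E=[p,p+u]$, where $u$ is a positive multiple of some $v_i$.

Fix a smooth nondecreasing function $\tau:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For each edge define
$$\varphi_E(x)=p+\tau\big(t_E(x)\big)\,u,\qquad t_E(x)=\frac{\langle x-p,u\rangle}{|u|^2}.$$
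Near each endpoint of $E$, the map $\varphi_E$ is constant and equal to that endpoint.

Distinct edges meet at most in a common endpoint, and there are finitely many edges modulo $\mathbb Z^2$. So for small $\delta>0$, any two maps $\varphi_E,\varphi_{E'}$ agree on the overlap of the open $\delta$-neighbourhoods of $E$ and $E'$. Together they define a smooth map $\psi$ on the $\delta$-neighbourhood $U$ of $G$, and $\psi(x)-x$ is periodic.

Let $\chi$ be a smooth periodic function supported in $U$ and equal to $1$ on a periodic open set $V\supset G$. Put $\varphi(x)=x+\chi(x)(\psi(x)-x)$. Then $\varphi:\mathbb R^2\to\mathbb R^2$ is smooth, equals $\psi$ on $V$, and satisfies
$$\varphi(x+h)=\varphi(x)+h\qquad(h\in\mathbb Z^2). \tag{2}$$

**The metric.** With $\varepsilon$ and $M$ from the Lemma, let
$$b(x)=\max_{|\xi|=1}M(d\varphi_x\,\xi).$$
This function is continuous and periodic. At points of $V$ at distance less than $\delta$ from $E=[p,p+u]$ we have $d\varphi_x\,\xi=\tau'(t_E(x))\langle\xi,u\rangle u/|u|^2$, and therefore
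$$b(x)=\tau'\big(t_E(x)\big)\,\frac{M(u)}{|u|}. \tag{3}$$
In particular, $b$ is smooth on $V$. Take a smooth periodic function $\theta:\mathbb R^2\to[0,1]$ supported in $V$ and equal to $1$ on $G$, and set
$$a=\varepsilon+\theta\, b+(1-\theta)\max b,\qquad g=a^2|dx|^2 .$$
Then $a$ is smooth, positive and periodic, and $a\ge\varepsilon+b$ with equality on $G$.

**Lower bound.** Let $\sigma:[0,1]\to\mathbb R^2$ be piecewise smooth with $\sigma(1)-\sigma(0)=h\in\mathbb Z^2$. By (2), the path $\varphi\circ\sigma$ also has displacement $h$. The definition of $b$, the triangle inequality for integrals, and (1) give
$$L_g(\sigma)=\int_0^1a(\sigma)|\sigma'|\,dt\ \ge\ \varepsilon\int_0^1|\sigma'|\,dt+\int_0^1M\big((\varphi\circ\sigma)'\big)\,dt\ \ge\ \varepsilon|h|+M(h)\ \ge\ \|h\| .$$
Thus $\ell_g(h)\ge\|h\|$.

**Equality on $S$.** By (3) and the equality in (1), an edge $E=[p,p+u]$ has length
$$L_g(E)=\int_0^1\Big(\varepsilon+\tau'(t)\frac{M(u)}{|u|}\Big)|u|\,dt=\varepsilon|u|+M(u)=\|u\| .$$
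For nonzero $h\in S$, the segment $[0,h]$ is a union of consecutive collinear edges, so its $g$-length is $\|h\|$. Hence $\ell_g(h)=\|h\|$. The case $h=0$ is trivial. $\square$

## 4. Proof of Theorem A

Apply Theorem B to $S_k=\{h_1,\dots,h_k,(1,0),(0,1)\}$. Call the resulting metric $g_k$ and its stable norm $\|\cdot\|_k$. For $h\in\mathbb Z^2$ and $m\ge1$,
$$\|h\|\le\frac{\ell_{g_k}(mh)}m\le\ell_{g_k}(h),$$
where the second inequality comes from traversing a loop $m$ times. Letting $m\to\infty$, and using homogeneity and continuity, we obtain
$$\|x\|_k\ge\|x\|\quad\text{for all }x\in\mathbb R^2,\ \text{ with equality on }\mathbb Rh\text{ for each }h\in S_k. \tag{4}$$
This proves (i), since for $j>k$ we have $\|h_j\|_k\ge\|h_j\|\ge\|h_k\|$.

All these norms agree at $(1,0)$ and $(0,1)$. So there is a constant $C$, independent of $k$, with $\|x\|\le\|x\|_k\le C|x|$ for all $x$. Let $K\subset\mathbb R^2$ be compact and let $\eta>0$. Choose a finite set $Q\subset\mathbb Q^2$ such that every $x\in K$ lies within distance $\eta$ of some $y\in Q$. Each point of $Q$ is a multiple of some $h_j$, so (4) gives $\|\cdot\|_k=\|\cdot\|$ on $Q$ for all large $k$. For such $k$, and $x,y$ as above,
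$$0\le\|x\|_k-\|x\|\le\|x-y\|_k+\|y\|-\|x\|\le2C\eta .$$
This proves (ii). $\square$

**Remark.** Theorem B controls the lengths of loops themselves. It therefore also gives directly the realization statement for the minimum marked length spectrum, namely the implication (i)⇒(ii) of [MPS, Theorem 1.5].

## References

Statement numbers in [MPS] and [JTY] refer to the arXiv versions. The references give credit and context; no result from them is used in the proofs, apart from the standard existence of the stable norm.

[BB] I. Babenko and F. Balacheff, *Sur la forme de la boule unité de la norme stable unidimensionnelle*, Manuscripta Math. 119 (2006), 347–358.

[B] V. Bangert, *Minimal geodesics*, Ergodic Theory Dynam. Systems 10 (1990), 263–286.

[H] G. A. Hedlund, *Geodesics on a two-dimensional Riemannian manifold with periodic coefficients*, Ann. of Math. 33 (1932), 719–739.

[JTY] W. Jing, H. V. Tran and Y. Yu, *Effective fronts of polygon shapes in two dimensions*, arXiv:2112.10747.

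[J] M. Jotz, *Hedlund metrics and the stable norm*, Differential Geom. Appl. 27 (2009), 543–550.

[MPS] E. Makover, H. Parlier and C. J. Sutton, *Constructing metrics on a 2-torus with a partially prescribed stable norm*, Manuscripta Math. 139 (2012), 515–534; arXiv:1010.1265.
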